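# Completeness for Local Open Higher-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local open higher-order logic (LOHOL) of Dal Lago, Gavazzo and Ghyselen deals with properties that open programs enjoy on part of their domain. We strengthen its soundness theorem to a completeness theorem, after repairing a rule that is unsound as stated. Our proof system uses the original language and is sound and complete for Henkin models. It is also complete for the original set-theoretic semantics on a class of sequents covering the application to local continuity, and relaxing any one of the three restrictions defining this class makes validity non-arithmetical. With auxiliary predicates, it is complete in Cook's sense for all formulas. The results transfer to the term-directed version of the logic.

## 1 Introduction

A program logic is expected to answer two questions: whether what it proves is true, and whether what is true can be proved. For first-order imperative programs, the standard answer to the second question is Cook's relative completeness theorem [6]. For higher-order programs, one can instead show that a term-directed system is as strong as an underlying higher-order logic (HOL), as Aguirre et al. do [1]. The strength of higher-order logics is in turn measured by Henkin's general models [12].

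Less is known about logics for *open* programs. Building on open logical relations [2], Dal Lago, Gavazzo and Ghyselen [7] introduced logics in which every term denotes a function of some ground parameters $\Theta$, so that properties like continuity can be proved compositionally. The local version, LOHOL, can also restrict these functions to subsets of their domain. Its two main theorems state that LOHOL is sound for the set-theoretic semantics and equivalent to a term-directed system, ULOHOL. To our knowledge, no completeness result is available for it.

The classical results do not apply directly. LOHOL cannot abstract over the parameters, nor substitute for them, so a HOL proof about the functions in question cannot in general be replayed in LOHOL. Brown and Smolka [4] prove completeness for standard models when quantifiers and equality are confined to base types. In LOHOL, however, even a quantifier of base type ranges over a function space, and set quantifiers range over a powerset.

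In this paper, we show that LOHOL can nevertheless be completed within its own language. Our results are the following.

- We give an effective system, LOHOL⁺, that is sound and complete for general models (Theorem 10). It contains LOHOL, once a necessary side condition is added to the latter. Its term-directed version is equivalent to it, and needs subsumption only after conditionals and at the root (Theorem 12).
- We prove that LOHOL⁺ is complete for the *set-theoretic* semantics on a class of *tame* sequents (Theorem 15). None of the three restrictions defining this class can be dropped, for any effective system (Proposition 16).
- We prove relative completeness for all formulas and any fixed set-theoretic model, using auxiliary predicates (Theorem 17).

Several of our tools are borrowed. Lemma 9 adapts the analysis of direct products by Mostowski [13] and Feferman and Vaught [9]. D'Aquino and Macintyre [8] carry out that analysis for rings from axioms about atoms and patching, and we proceed likewise. Theorem 15 uses Friedman's partial homomorphisms [10]. The plan of turning a Henkin model into an intended one also appears in Gheerbrant and ten Cate [11]. What is specific to LOHOL is that the index set of the product is itself a type of the factors, and that arbitrary predicates on functions and sets are present.

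## 2 Reasoning about Local Properties, Point by Point

We first look informally at what has to be fixed. Let $\Theta=\mathbf x:\mathsf{Real}$. A term denotes a function of $\mathbf x$, a set term $S$ denotes a subset of $\mathbb R$, and $[S]\phi$ asserts $\phi$ of the functions restricted to $S$. The substitution rule of LOHOL infers $[S]\phi[u/y]$ from $[S]\phi[t/y]$ and $[S](t=u)$, for any $\phi$. Here and below we refer to the long version of [7].

**Example 1 (LOHOL proves too much).** Let $\mathcal O(X)$ mean that $X$ is open, whichever box it occurs under, as in [7, Section 5.1]. Take the boolean terms $t=(\mathbf x<0)$ and $u=(\mathbf x\le 0)$, and the set $S=\{t=u\}$, which denotes $\mathbb R\setminus\{0\}$. Both $[S](t=u)$ and $[S]\mathcal O(\{t=\mathsf{tt}\})$ are true. From them the rule derives $[S]\mathcal O(\{u=\mathsf{tt}\})$, which says that $(-\infty,0]$ is open.

The soundness theorem of [7] thus needs a side condition, because a box restricts the term arguments of a predicate but not its set arguments. The continuity proofs in [7] do not rely on the faulty instances.

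**Example 2 (LOHOL proves too little).** Let $\Theta=\mathbf x:\mathsf B$ and let $c:\mathsf B$ be a constant. The sequent $\mathbf x=c\vdash y=c$ is valid, since the identity on $[\![\mathsf B]\!]$ is constant only if $[\![\mathsf B]\!]$ is a singleton. It is not derivable. Indeed, give $\mathsf B$ two elements, let $\mathbf x$ range over $\{c\}$ only, and make every predicate that is not a pointwise extension false. All rules of LOHOL are sound for this reading, but the sequent fails.

Our remedy rests on one observation. When $A$ is a singleton $\{a\}$, a function on $A$ is just a value, so $[A]\alpha$ says that the HOL formula $\alpha$ holds at $a$. Singletons are definable in LOHOL. We can therefore state that HOL is valid at each point, that witnesses chosen point by point can be glued, and that $\mathbf x$ satisfies a property at as many points as there are values with that property. These three principles turn out to be essentially all that is missing.

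## 3 Preliminaries

Programs are terms of the simply typed $\lambda$-calculus with products, constants and first-order function symbols. The base types include $\mathsf{Bool}$, with $\mathsf{tt}$, $\mathsf{ff}$ and a conditional. Conversion is generated by the $\beta$-rules for functions, pairs and conditionals; equations about function symbols are treated as hypotheses. Variables carry their types, so we omit typing contexts. Sequences are written $\tilde y$.

We fix $\Theta=\mathbf x_1:\mathsf B_1,\dots,\mathbf x_n:\mathsf B_n$ with $n\geq 1$. These *parameters* are never bound, and we do not count them among the free variables. We write $T$ for $\mathsf B_1\times\dots\times\mathsf B_n$ and $\mathbf x:T$ for the tuple of parameters. For $z:T$, the substitution $[z/\mathbf x]$ replaces each $\mathbf x_i$ by the $i$-th component of $z$.

### 3.1 Henkin Structures

*HOL formulas* $\alpha,\beta$ are built from atoms $Q(\tilde t)$ by connectives and typed quantifiers. The symbols $Q$ are the *set predicates* of [7], and include equality at every type. A HOL formula is *closed* if it has neither free variables nor parameters.

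**Definition 3.** A *Henkin structure* $H$ consists of nonempty sets $H_\tau$ with
$$H_{\mathsf{Bool}}=\{\mathsf{tt},\mathsf{ff}\},\qquad H_{\sigma\times\tau}=H_\sigma\times H_\tau,\qquad H_{\sigma\to\tau}\subseteq H_\tau^{H_\sigma},$$
and of interpretations of constants, function symbols and set predicates, equality being the identity. Every term must have its usual value in $H$ under every assignment. Moreover, $H$ must satisfy the *choice schema*
$$(\forall z.\exists y.\alpha)\Rightarrow\exists f.\forall z.\alpha[f\,z/y]\qquad(f\text{ fresh}).$$
The structure is *full* if $H_{\sigma\to\tau}=H_\tau^{H_\sigma}$ for all $\sigma,\tau$, in which case the last two requirements are automatic.

Let $\mathsf{Ax}$ consist of the universal closures of the parameter-free instances of:

- $t=u$, for convertible $t$ and $u$;
- Leibniz's law, $y=z\wedge\alpha[y/w]\Rightarrow\alpha[z/w]$;
- $(\forall z.f\,z=g\,z)\Rightarrow f=g$ and $y=\langle\pi_1y,\pi_2y\rangle$;
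- $\mathsf{tt}\neq\mathsf{ff}$ and $b=\mathsf{tt}\vee b=\mathsf{ff}$;
- the choice schema.

### 3.2 Local Open HOL

**Definition 4 ([7]).** Set terms and LOHOL formulas are given by
$$S::=X\mid\emptyset\mid S\cup S\mid S\cap S\mid S^\complement\mid\{Q(\tilde t)\},$$
$$\phi::=P(\tilde S;\tilde t)\mid\bot\mid\neg\phi\mid\phi\wedge\phi\mid\forall y.\phi\mid\forall X.\phi\mid[S]\phi .$$
Each *open predicate* $P$ has an arity $(k;\tau_1,\dots,\tau_m)$, giving the number of its set arguments and the types of its term arguments.

Every set predicate $Q$ has a *pointwise extension*, an open predicate without set arguments that we also write $Q$. In this way HOL formulas are LOHOL formulas. The remaining open predicates, such as openness and continuity, are called *free*. A formula without free predicates is *pointwise*.

As in [7], boxes commute with connectives and quantifiers (avoiding capture), nested boxes are intersected, and a missing box stands for $[\emptyset^\complement]$. We always regard boxes as pushed to the atoms, which thus have the form $[S]P(\tilde S;\tilde t)$.

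Given a Henkin structure $H$, put $\Omega=H_T$. A subset of $\Omega$ is *admissible* if its characteristic function is in $H_{T\to\mathsf{Bool}}$. Choice, applied to $y=\mathsf{tt}\Leftrightarrow\alpha$, shows that every subset definable from elements of $H$ is admissible.

**Definition 5.** A *general model* is a Henkin structure $H$ together with, for each free predicate $P$, a set $[\![P]\!]$ of tuples $(D;\tilde D;\tilde g)$, where $D,\tilde D\subseteq\Omega$ and $g_i:D\to H_{\tau_i}$.

A valuation $\rho$ maps variables of type $\tau$ to $H_{T\to\tau}$ and set variables to admissible sets. For $a\in\Omega$, let $\rho_a$ be the assignment $y\mapsto\rho(y)(a)$, $\mathbf x\mapsto a$. Then:

- $[\![t]\!]$ maps $a$ to the value of $t$ in $H$ under $\rho_a$;
- $[\![\{Q(\tilde t)\}]\!]=\{a\mid H,\rho_a\models Q(\tilde t)\}$;
- $[S]Q(\tilde t)$ holds if $[\![S]\!]\subseteq[\![\{Q(\tilde t)\}]\!]$;
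- for free $P$, the atom $[S]P(\tilde S;\tilde t)$ holds if $([\![S]\!];[\![\tilde S]\!];[\![\tilde t]\!]|_{[\![S]\!]})\in[\![P]\!]$.

Set operations, connectives and quantifiers have their usual meaning. A sequent $\Psi\vdash\phi$ is *valid* in the model if every valuation satisfying $\Psi$ satisfies $\phi$.

General models with $H$ full are called *full models*. They are the set-theoretic models of [7], with nonempty base types. We allow $\Psi$ to be infinite, as long as it has finitely many free variables.

Besides the rules of predicate logic, LOHOL has the substitution rule of Section 2, the axiom $[S](t=u)$ for convertible terms, and the axiom $[S\cap\{Q(\tilde t)\}]Q(\tilde t)$.

## 4 A Complete Local Open Higher-Order Logic

The formula $[S](\mathsf{tt}=\mathsf{ff})$ says that $S$ is empty. We can thus introduce the following abbreviations, which we never place under a box.

- $S\approx S'$ says that the symmetric difference of $S$ and $S'$ is empty, and $S\subseteq S'$ stands for $S\cap S'\approx S$.
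- $\mathsf{Pt}(A)$ says that $A$ is a minimal nonempty set, or *point*. The quantifier $\forall^\bullet A$ ranges over points.
- $\#_k\alpha$, for $k\ge1$, says that at least $k$ distinct points $A$ satisfy $[A]\alpha$.

**Definition 6.** LOHOL⁺ consists of the classical rules for connectives and quantifiers, together with the universal closures of the axioms in Figure 1. Quantifiers may be instantiated by arbitrary terms and set terms.

| Name | Axiom |
|---|---|
| (Eq) | reflexivity and Leibniz's law, for all formulas, for unboxed $=$ and for $\approx$ |
| (BA) | sets form a nontrivial atomic Boolean algebra, with $\approx$ as equality |
| (Pw) | $[S]Q(\tilde t)\Leftrightarrow S\subseteq\{Q(\tilde t)\}$ |
| (Loc) | $\bigwedge_i[S](t_i=u_i)\Rightarrow\big([S]P(\tilde S;\tilde t)\Leftrightarrow[S]P(\tilde S;\tilde u)\big)$ |
| (Char) | $\exists b.\ X\approx\{b=\mathsf{tt}\}$ |
| (Hol) | $\forall^\bullet A.[A]\alpha$, for $\alpha\in\mathsf{Ax}$ |
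| (Glue) | $(\forall^\bullet A.\exists y.[A]\alpha)\Rightarrow\exists y.\forall^\bullet A.[A]\alpha$ |
| (Gen) | $\forall^\bullet A.\big(\#_k\alpha\Leftrightarrow[A]\,\exists^{\ge k}z{:}T.\,\alpha[z/\mathbf x]\big)$, for $\alpha$ without free variables |

**Figure 1.** Axioms of LOHOL⁺, where $\alpha$ ranges over HOL formulas.

**Proposition 7.** *In a general model the points are the singletons, and for every HOL formula $\alpha$,*
$$[\{a\}]\alpha\text{ holds under }\rho\iff H,\rho_a\models\alpha.\tag{1}$$
*Every sequent derivable in LOHOL⁺ is valid in every general model.*

*Proof.* The admissible sets form a field of sets containing the singletons, which gives the first claim and (BA). We obtain (1) by induction on $\alpha$; for quantifiers, note that each element of $H_\tau$ is the value at $a$ of a constant function in $H_{T\to\tau}$.

Interpretation commutes with substitution, which validates the quantifier rules and (Eq). The axioms (Pw), (Loc) and (Char) hold by definition. By (1), (Hol) says that $H\models\mathsf{Ax}$, and (Glue) is an instance of choice with $z:T$. Both sides of (Gen) say that at least $k$ elements of $\Omega$ satisfy $\alpha$. ∎

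### 4.1 Abstract Models and Their Stalks

For the converse, we view LOHOL⁺ as a many-sorted first-order theory. Its language $L$ has a sort for each type and a sort of sets. Its symbols are:

- a function symbol $F_{t,\tilde y}$ for each parameter-free term $t$ and each list $\tilde y$ of distinct variables containing those free in $t$;
- the constants $\mathbf x_i$, the Boolean operations, and the operations $\{Q(\cdot)\}$;
- a relation symbol for each open predicate, with an extra argument for the box.

Let $L_0$ be $L$ without the free predicates. Each LOHOL formula can be read as an $L$-formula. Conversely, an $L$-formula becomes a LOHOL formula if we read $F_{t,\tilde y}(\tilde u)$ as $t[\tilde u/\tilde y]$, and identity as $=$ or $\approx$.

An *abstract model* is an $L$-structure that satisfies Figure 1, the statements that $=$ and $\approx$ are the identity, and the substitution laws
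$$F_{y_i,\tilde y}(\tilde v)=v_i,\qquad F_{t[\tilde u/\tilde y],\tilde z}(\tilde v)=F_{t,\tilde y}\big(F_{u_1,\tilde z}(\tilde v),\dots,F_{u_m,\tilde z}(\tilde v)\big).$$
In abstract models the two readings are mutually inverse, up to equivalence. A first-order proof from these axioms reads as a LOHOL⁺ derivation, because the laws of identity and the additional axioms become tautologies or consequences of (Eq). By Gödel's completeness theorem, *every underivable sequent fails in some abstract model*.

A general model over $H$ is an abstract model, and we write $H^\Theta$ for its $L_0$-reduct. Identify admissible sets with their characteristic functions. Then the sorts of $H^\Theta$ are sorts of $H$, and its operations and relations are defined by HOL formulas that do not depend on $H$. We call this the *uniform definition* of $H^\Theta$ in $H$.

An arbitrary abstract model need not consist of functions. Still, it yields a Henkin structure at each point.

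**Lemma 8.** *Let $A$ be a point of an abstract model $N$. The quotient $N_A$ of the term sorts of $N$ by the relation $[A](v=w)$ is, up to isomorphism, a Henkin structure. For a parameter-free HOL formula $\alpha$, we have $N\models[A]\alpha(\tilde v)$ if and only if $\alpha$ holds in $N_A$ of the classes of $\tilde v$.*

*Proof.* By (Hol) for reflexivity and Leibniz's law, the relation is a congruence for the operations $F_{t,\tilde y}$ and the relations $[A]Q(\cdot)$. The second claim follows by induction on $\alpha$, since $[A]$ commutes with connectives and quantifiers. Hence $N_A\models\mathsf{Ax}$.

Any structure satisfying $\mathsf{Ax}$ and the substitution laws, with equality interpreted as identity, is isomorphic to a Henkin structure. To see this, identify each element of function type with the function it induces by application, and each element of product type with the pair of its projections. The extensionality axioms make these identifications injective. By induction on $t$, the conversion axioms and substitution laws show that $F_{t,\tilde y}$ is the usual value of $t$. ∎

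We call $N_A$ the *stalk* of $N$ at $A$.

### 4.2 Counting Points

The next lemma says that a pointwise formula can only count the points at which HOL formulas hold. We use Behmann's theorem [3]: every first-order sentence with equality and unary predicates only is equivalent to a Boolean combination of sentences "at least $k$ elements satisfy $\gamma$", where $\gamma$ is a Boolean combination of the predicates.

**Lemma 9.** *Let $\phi$ be pointwise and without free set variables. There is a Boolean combination of formulas $\#_k\alpha$, with no new free variables, that is equivalent to $\phi$ in every abstract model. If $\phi$ is an atom, it can be taken of the form $\neg\#_1\alpha$.*

*Proof.* By (Char), we may replace each $\forall X.\psi$ by $\forall b.\psi[\{b=\mathsf{tt}\}/X]$. We may thus assume that no set variables occur, and proceed by induction on $\phi$.

A set term $S$ is now a Boolean combination of comprehension terms. Let $\alpha_S$ be the corresponding quantifier-free HOL formula. By (Pw) and (BA), a point $A$ is contained in $S$ exactly when $[A]\alpha_S$ holds. By (Pw) and atomicity, $[S]Q(\tilde t)$ is therefore equivalent to $\neg\#_1(\alpha_S\wedge\neg Q(\tilde t))$.

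Connectives are immediate. It remains to treat $\exists y.\Phi$, where $\Phi$ is a Boolean combination of formulas $\#_k\beta$, all with $k\le q$ for some $q\ge1$. Let $\alpha_1,\dots,\alpha_m$ be the conjunctions obtained by choosing each of these $\beta$ or its negation. Every point $A$ satisfies $[A]\alpha_i$ for exactly one $i$. If $n_i$ is the number of points satisfying $[A]\alpha_i$, the truth of $\Phi$ depends only on the numbers $\min(q,n_i)$. Since $\exists$ distributes over disjunction, we may assume that $\Phi$ says
$$\min(q,n_i)=c_i\quad\text{for all }i,$$
for fixed $c_i\le q$. Put $J=\{i\mid c_i=q\}$. We claim that $\exists y.\Phi$ is equivalent to the following condition.

> $(\ast)$ There are pairwise disjoint collections $C_1,\dots,C_m$ of points, with $|C_i|=c_i$, such that $[A]\exists y.\alpha_i$ holds for all $A\in C_i$, and every other point $A$ satisfies $[A]\exists y.\alpha_j$ for some $j\in J$.

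Given a witness for $\Phi$, let $C_i$ consist of $c_i$ points satisfying $[A]\alpha_i$. Points are left over only for indices in $J$, so $(\ast)$ holds.

Conversely, assume $(\ast)$. By (Char), choose $b_i$ such that $\{b_i=\mathsf{tt}\}$ is the union of the finitely many points in $C_i$. A point $A$ then satisfies $[A](b_i=\mathsf{tt})$ exactly when $A\in C_i$. Let
$$\delta=\bigwedge_i(b_i=\mathsf{tt}\Rightarrow\alpha_i)\ \wedge\ \Big(\bigwedge_i b_i\ne\mathsf{tt}\Rightarrow\bigvee_{j\in J}\alpha_j\Big).$$
By $(\ast)$ we have $\forall^\bullet A.\exists y.[A]\delta$, so (Glue) gives a single $y$ that works at all points. For this $y$, we have $n_i=c_i$ if $i\notin J$, and $n_i\ge q$ if $i\in J$. This proves the claim.

Finally, $(\ast)$ is a first-order sentence about the set of points, with equality and the unary predicates $[A]\exists y.\alpha_i$. Behmann's theorem puts it in the required form. ∎

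We can now turn abstract models into general ones. We use the Keisler–Shelah theorem [5, Theorem 6.1.15]: elementarily equivalent structures have isomorphic ultrapowers with respect to some ultrafilter. It applies to many-sorted structures by coding sorts as disjoint unary predicates.

**Theorem 10 (Completeness).** *A sequent is derivable in LOHOL⁺ if and only if it is valid in every general model.*

*Proof.* One direction is Proposition 7. For the other, let $\Psi\vdash\phi$ be underivable, and let $N$ be an abstract model in which it fails. By (BA), $N$ has a point $A$. Put $H=N_A$.

We first show that $N|_{L_0}$ and $H^\Theta$ are elementarily equivalent. Let $\psi$ be a pointwise formula without free variables. Apply Lemma 9 to $\psi$ and replace each $\#_k\alpha$ by $\exists^{\ge k}z.\alpha[z/\mathbf x]$. This gives a closed HOL formula $\psi^\flat$. By (Gen), $\psi$ is equivalent to $[A']\psi^\flat$ for every point $A'$ of every abstract model. Using Lemma 8 in $N$, and (1) in $H^\Theta$, we get
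$$N\models\psi\iff H\models\psi^\flat\iff H^\Theta\models\psi .$$

Hence there is an ultrafilter $U$ with $N^U|_{L_0}\cong(H^\Theta)^U$. The ultrapower $H^U$ satisfies $\mathsf{Ax}$ and the substitution laws, so it is isomorphic to a Henkin structure $H'$. By Łoś's theorem and the uniform definition, $(H^\Theta)^U\cong(H')^\Theta$.

Transport the free predicates of $N^U$ to $(H')^\Theta$ along these isomorphisms. The result is an abstract model in which the sequent still fails. Define
$$[\![P]\!]=\{(D;\tilde D;\tilde g|_D)\mid[D]P(\tilde D;\tilde g)\text{ holds in this model}\}.$$
By (Loc), the transported relation depends on $\tilde g$ only through $\tilde g|_D$. The general model so defined therefore induces exactly the transported relations, and refutes the sequent. ∎

We say that $y$ is *local* in $\phi$ if it is not free in any set argument $\tilde S$ of an atom $[S']P(\tilde S;\tilde t)$ of $\phi$. It may occur in $S'$ and in $\tilde t$. This is the side condition called for by Example 1.

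**Corollary 11.** *If $y$ is local in $\phi$, then LOHOL⁺ derives*
$$[S](t=u)\Rightarrow\big([S](\phi[t/y])\Leftrightarrow[S](\phi[u/y])\big).$$
*Thus LOHOL, with substitution restricted to local variables, is contained in LOHOL⁺ and is sound.*

*Proof.* Suppose that $t$ and $u$ agree on $S$ in a general model. In corresponding atoms of the two sides, the boxes denote the same subset of $S$, the set arguments are identical, and the term arguments agree on $S$. The equivalence follows by induction on $\phi$. The two remaining axioms of LOHOL are valid by Definition 5. Now apply Theorem 10. ∎

### 4.3 Unary LOHOL⁺

The term-directed system ULOHOL⁺ has judgments $\Psi\vdash t:\tau\ \{\phi\}$, where a distinguished variable $\mathbf r$ stands for $t$ in $\phi$. Its rules, in Figure 2, are those of [7] with logical premises proved in LOHOL⁺ and a side condition on (if). We leave types implicit, and omit the two rules for set quantifiers, which will not be needed.

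$$\frac{\Psi\vdash\phi[t/\mathbf r]}{\Psi\vdash t\,\{\phi\}}\,\text{(leaf)}\qquad\frac{\Psi,\psi\vdash t\,\{\phi\}}{\Psi\vdash\lambda y.t\,\{\forall y.\psi\Rightarrow\phi[\mathbf r\,y/\mathbf r]\}}\,\text{(abs)}$$

$$\frac{\Psi\vdash t\,\{\forall y.\psi[y/\mathbf r]\Rightarrow\phi[\mathbf r\,y/\mathbf r]\}\qquad\Psi\vdash u\,\{\psi\}}{\Psi\vdash t\,u\,\{\phi[u/y]\}}\,\text{(app)}$$

$$\frac{\Psi\vdash t_i\,\{\phi_i\}\ \ (i=1,2)\qquad\Psi\vdash\forall y,z.\,\phi_1[y/\mathbf r]\wedge\phi_2[z/\mathbf r]\Rightarrow\phi[\langle y,z\rangle/\mathbf r]}{\Psi\vdash\langle t_1,t_2\rangle\,\{\phi\}}\,\text{(pair)}$$

$$\frac{\Psi\vdash t\,\{\phi[\pi_i\mathbf r/\mathbf r]\}}{\Psi\vdash\pi_it\,\{\phi\}}\,\text{(proj)}\qquad\frac{\Psi\vdash t\,\{\psi\}\qquad\Psi\vdash\psi[t/\mathbf r]\Rightarrow\phi[t/\mathbf r]}{\Psi\vdash t\,\{\phi\}}\,\text{(sub)}$$

$$\frac{\Psi\vdash t\,\{\chi\}\qquad\Psi\vdash u_1\,\{[\{t=\mathsf{tt}\}]\phi_1\}\qquad\Psi\vdash u_0\,\{[\{t=\mathsf{ff}\}]\phi_0\}}{\Psi\vdash\mathsf{if}\ t\ \mathsf{then}\ u_1\ \mathsf{else}\ u_0\ \{\chi[t/\mathbf r]\wedge[\{t=\mathsf{tt}\}]\phi_1\wedge[\{t=\mathsf{ff}\}]\phi_0\}}\,\text{(if)}$$

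**Figure 2.** Rules of ULOHOL⁺, with the usual freshness conditions. In (leaf), $t$ is a variable, parameter, constant or function symbol. In (if), $\mathbf r$ is local in $\phi_0$ and $\phi_1$.

The subsumption rule (sub) is singled out in [7] as an obstacle to automation, so we also track where it is needed. If $\tau$ is not a function type, every formula is *shaped* for $\tau$. A formula is *shaped* for $\sigma\to\tau$ if it has the form $\forall y.\psi\Rightarrow\phi[\mathbf r\,y/\mathbf r]$, with $\mathbf r$ not free in $\psi$ and $\phi$ shaped for $\tau$.

**Theorem 12.** *The following are equivalent.*

1. *$\Psi\vdash\phi[t/\mathbf r]$ is valid in every general model.*
2. *$\Psi\vdash\phi[t/\mathbf r]$ is derivable in LOHOL⁺.*
3. *$\Psi\vdash t:\tau\ \{\phi\}$ is derivable in ULOHOL⁺.*
4. *That judgment has a derivation in which (sub) is applied only to conclusions of (if) and, when $\phi$ is not shaped, once at the root.*

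*Proof.* Items 1 and 2 are equivalent by Theorem 10, and 4 implies 3. That 3 implies 2 follows by induction on the derivation. For (if), the conditional agrees with $u_1$ on $\{t=\mathsf{tt}\}$ and with $u_0$ on $\{t=\mathsf{ff}\}$, so Corollary 11 applies. The other cases use only predicate logic and conversion.

To get 4 from 2, we use singleton specifications, a device familiar from refinement types. Let $E(u)$ be $\mathbf r=u$ if $u$ is not of function type, and $\forall y.\top\Rightarrow E(u\,y)[\mathbf r\,y/\mathbf r]$ otherwise. For $S$ not containing $\mathbf r$, the formula $[S]E(u)$ is shaped and, by extensionality, equivalent to $[S](\mathbf r=u)$ in general models.

Assume first that $\phi$ is shaped, and argue by induction on $t$. In each case below, the new targets are shaped and hold of the respective subterms under $\Psi$. By Theorem 10, the induction hypothesis applies to them.

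- For a leaf, apply (leaf).
- For an abstraction, $\phi$ has the form required by (abs), whose premise holds by conversion.
- For $t_1\,t_2$, apply (app) with $\psi=E(t_2)$ and $y$ fresh.
- For $\langle t_1,t_2\rangle$, apply (pair) with $\phi_i=E(t_i)$. Its logical premise follows from item 2.
- For a projection, apply (proj). The subterm has product type, so its target is shaped.
- For a conditional, apply (if) with $\chi=\top$ and $\phi_i=E(u_i)$, and then (sub).

If $\phi$ is not shaped, derive $\Psi\vdash t\,\{E(t)\}$ in this way and apply (sub) once. ∎

In particular, conditional-free programs of base type never need subsumption. The logical work is then done in the premises of (leaf) and (pair).

## 5 Back to the Set-Theoretic Semantics

The countermodel of Theorem 10 may lack some functions and sets. We now show that it can often be replaced by a full one.

**Definition 13.** A formula is *ground* if its quantifiers bind only set variables and variables of base type, and equality occurs in it only at base types. Its free variables and subterms may have any type.

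A ground formula is *universal* if it has the form $\forall\tilde v.\theta$, where no free predicate occurs within the scope of a quantifier of $\theta$.

A sequent $\Psi\vdash\phi$ is *tame* if each member of $\Psi\cup\{\neg\phi\}$ is equivalent, in predicate logic, to some $\exists\tilde w.\psi$ with $\psi$ universal and $\tilde w$ of arbitrary sorts.

**Example 14 (Local Continuity).** The six axioms for openness $\mathcal O$ and continuity $\mathcal C$ in [7, Section 5.1] are universal. One of them is
$$\forall X,Y,z.\ \mathcal O(X)\wedge\mathcal O(Y)\wedge[X]\mathcal C(z)\wedge[Y]\mathcal C(z)\Rightarrow[X\cup Y]\mathcal C(z).$$
So is $\forall^\bullet A.[A]\alpha$, for any first-order statement $\alpha$ about the reals. Let $S$ be built from comparisons at base types. Under such hypotheses, the goals
$$\mathcal O(S)\wedge[S]\mathcal C(t)\qquad\text{and}\qquad\forall f.\big(\forall y.\mathcal C(y)\Rightarrow\mathcal C(f\,y)\big)\Rightarrow[S]\mathcal C(u\,f)$$
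give tame sequents, for arbitrary higher-order programs $t$ and $u$ of the appropriate types.

**Theorem 15 (Set-Theoretic Completeness).** *A tame sequent is derivable in LOHOL⁺ if and only if it is valid in every full model.*

*Proof.* Soundness is Proposition 7. Let $\Psi\vdash\phi$ be tame and underivable. By Theorem 10, it fails in a general model $G$ over some $H$. Naming the existential witnesses by fresh variables, we obtain a set $\Sigma$ of universal formulas that entails $\Psi\cup\{\neg\phi\}$, and a valuation $\rho$ satisfying $\Sigma$ in $G$. We build a full model of $\Sigma$ in three steps.

*Step 1: adding all functions of the parameters.* Let $H^\Omega$ be the $L_0$-structure of *all* functions $\Omega\to H_\tau$ and *all* subsets of $\Omega$, with the pointwise operations and relations of Definition 5. The proof of Proposition 7 applies to it, with the axiom of choice giving (Glue). Thus $H^\Omega$ satisfies (1), and it becomes an abstract model if the free predicates are taken to be empty.

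The substructure $H^\Theta$ of $H^\Omega$ is elementary. Indeed, take a pointwise formula and values for its variables in $H^\Theta$. Write each of the given sets as $\{b=\mathsf{tt}\}$ with $b$ in $H^\Theta$, and apply Lemma 9. By (1), each $\#_k\alpha$ has the same truth value in the two structures.

*Step 2: extending the free predicates.* Consider the union of the elementary $L$-diagram of $G$ and the elementary $L_0$-diagram of $H^\Omega$. A finite part of the latter amounts to one formula $\chi(\tilde c,\tilde d)$, with $\tilde c$ in $G$ and $\tilde d$ outside it. By Step 1, $G\models\exists\tilde v.\chi(\tilde c,\tilde v)$, so the union is finitely satisfiable. By compactness, there are an elementary extension $N$ of $G$ and an $L_0$-elementary embedding $e:H^\Omega\to N$ that is the identity on $G$.

Expand $H^\Omega$ to an $L$-structure $G'$ by pulling the free predicates of $N$ back along $e$. Let $\forall\tilde v.\theta\in\Sigma$. It holds under $\rho$ in $G$, hence in $N$. The matrix $\theta$ is a Boolean combination of atoms and pointwise formulas, so $e$ preserves and reflects it. Therefore $G'$ satisfies $\forall\tilde v.\theta$ under $\rho$. For the same reason, $G'$ satisfies (Loc).

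*Step 3: filling the type hierarchy.* Let $M$ be the full hierarchy over the base sets of $H$, with the same constants and function symbols. Note that $M_T=\Omega$. Following Friedman [10], define partial surjections $h:M_\tau\rightharpoonup H_\tau$. At base types $h$ is the identity, and at products it acts componentwise. At function types,
$$h(f)=g\iff\text{for all }v\in\operatorname{dom}h,\ \ f(v)\in\operatorname{dom}h\text{ and }h(f(v))=g(h(v)).$$
There is at most one such $g$, since $h$ is onto at the argument type. Every $g$ arises: let $f(v)$ be a preimage of $g(h(v))$ for $v\in\operatorname{dom}h$, and arbitrary otherwise. By induction on terms, if an assignment $\eta$ takes values in $\operatorname{dom}h$, then $h$ maps the value of $t$ in $M$ under $\eta$ to its value in $H$ under $h\circ\eta$.

Interpret each set predicate other than equality in $M$ by its preimage under $h$. For a free predicate, put
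$$[\![P]\!]=\{(D;\tilde D;\tilde g|_D)\mid g_i:\Omega\to\operatorname{dom}h\text{ and }G'\models[D]P(\tilde D;h\circ\tilde g)\}.$$
By (Loc) in $G'$, the last condition depends only on $\tilde g|_D$.

Call a valuation $\nu$ in $M$ *good* if every $\nu(y)$ takes values in $\operatorname{dom}h$. Let $h\nu$ be obtained by composing these functions with $h$, leaving sets unchanged. For ground $\psi$ and good $\nu$, induction on $\psi$ gives
$$M,\nu\models\psi\iff G',h\nu\models\psi .$$
For set terms and atoms, this follows from the definitions, since equality occurs only at base types, where $h$ is the identity. Quantifiers over sets and base types range over the same objects on both sides, and keep the valuation good.

Since $h$ is onto, $\rho=h\nu$ for some good $\nu$. This $\nu$ satisfies $\Sigma$ in the full model $M$. ∎

### 5.1 The Limits of Completeness

Tameness restricts quantifier alternation, the types of universal quantifiers, and the types of equality. The classical categoricity argument for arithmetic shows that each restriction is needed. Assume that the signature is effectively given, that $\Theta$ contains a base type $\mathsf B\ne\mathsf{Bool}$, and that there are infinitely many free predicates of each arity $(k;\cdot)$.

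**Proposition 16.** *Consider finite sequents that are tame except for one hypothesis, of a fixed kind among the following:*

1. *$\forall\tilde X.\exists\tilde Y.\theta$, with $\theta$ ground and quantifier-free;*
2. *$\forall f:\mathsf B\to\mathsf{Bool}.\,\psi$, with $\psi$ universal;*
3. *a boxed equation at type $(\mathsf B\to\mathsf{Bool})\to\mathsf B\to\mathsf{Bool}$.*

*In each case, the set of such sequents valid in all full models is not arithmetical. In particular, no effective proof system is sound and complete for them.*

*Proof.* Let $\mathsf{Rob}$ be the conjunction of the axioms of Robinson arithmetic. Together with second-order induction, it characterizes $\mathbb N$. From a sentence $\gamma$ of arithmetic we compute a sequent that is valid exactly when $\mathbb N\models\gamma$. The claim then follows from Tarski's theorem that arithmetical truth is not arithmetical.

For kind 1, write $\mathsf{Rob}$, second-order induction and $\neg\gamma$ in a relational vocabulary. Read individuals as points, membership as $\subseteq$, and relations as free predicates. The resulting formula $\chi$ has only set quantifiers. It has a full model exactly when $\gamma$ is false, since $\Omega$ can be chosen countably infinite.

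Now introduce a fresh free predicate for each subformula of $\chi$, with an equivalence defining it from the predicates of the immediate subformulas. These equivalences, together with the atom naming $\chi$, combine into one formula $\chi'$ of kind 1. It has a full model exactly when $\chi$ does. Take the sequent $\chi'\vdash\bot$.

For kinds 2 and 3, regard $0,s,+,\times$ as free variables over $\mathsf B$, and add a variable $W:(\mathsf B\to\mathsf{Bool})\to\mathsf B$. Using conditionals, let $t$ be the boolean term expressing
$$\big(f\,0\wedge(f(W f)\Rightarrow f(s(W f)))\big)\Rightarrow f\,z .$$
In a full structure, some $W$ makes $t$ true for all $f,z$ exactly when second-order induction holds. Indeed, such a $W$ clearly yields induction. Conversely, let $Wf$ be a number at which the induction step for $f$ fails, whenever there is one. By (1), the sequent
$$\mathsf{Pt}(A),\ [A]\mathsf{Rob},\ \forall f.\forall z.[A](t=\mathsf{tt})\ \vdash\ [A]\gamma$$
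is therefore valid exactly when $\mathbb N\models\gamma$. For kind 3, replace its last hypothesis by $[A](\lambda f.\lambda z.t=\lambda f.\lambda z.\mathsf{tt})$. ∎

### 5.2 Relative Completeness

Finally, fix one full model $M$, for instance the reals with the intended meaning of $\mathcal O$ and $\mathcal C$. In the manner of Cook [6], we allow an oracle for closed HOL formulas and ask for all open facts about $M$.

We enlarge the signature in two ways. For each free predicate $P$ of arity $(k;\tilde\tau)$, we add a set predicate $\hat P$ with arguments $b_0,\dots,b_k:T\to\mathsf{Bool}$ and $g_i:T\to\tau_i$. It holds in $M$ when
$$(D_0;D_1,\dots,D_k;\tilde g|_{D_0})\in[\![P]\!],\qquad\text{where }D_j=b_j^{-1}(\mathsf{tt}).$$
We then add, at each type, a free predicate $\mathcal K$ saying that its argument is a constant function of the parameters. We write $\mathcal K(\tilde f)$ for $\bigwedge_i\mathcal K(f_i)$.

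Let $\mathsf{Th}(M)$ consist of the formulas $\forall^\bullet A.[A]\alpha$, for $\alpha$ a closed HOL formula true in $M$. Let $\mathsf{Cst}$ consist of the universal closures of the following formulas, which do not depend on $M$.

- (K1) $\exists f.\ \mathcal K(f)\wedge y=f\,\mathbf x$.
- (K2) $\forall^\bullet A.\exists f.\ \mathcal K(f)\wedge[A](y=f)$.
- (K3) $\mathcal K(\tilde f)\Rightarrow\forall^\bullet A.\big(\#_1\alpha\Leftrightarrow[A]\exists z.\alpha[z/\mathbf x]\big)$, where $\tilde f$ lists the free variables of $\alpha$.
- (K4) $\mathcal K(\tilde b,\tilde g)\Rightarrow\forall^\bullet A.\big([S_0]P(S_1,\dots,S_k;g_1\mathbf x,\dots,g_m\mathbf x)\Leftrightarrow[A]\hat P(\tilde b,\tilde g)\big)$, where $S_j=\{b_j\,\mathbf x=\mathsf{tt}\}$.

**Theorem 17 (Relative Completeness).** *A formula $\phi$ of the original signature holds in $M$ under all valuations if and only if $\mathsf{Cst},\mathsf{Th}(M)\vdash\phi$ is derivable in LOHOL⁺.*

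*Proof.* By (1), all the hypotheses are true in $M$, so one direction is Proposition 7. For the other, we may assume that $\phi$ has no free variables.

For a Henkin structure $H$ over the enlarged signature, let $\hat H$ be $H^\Theta$ with each original free predicate $P$ interpreted by the relation $\hat P$ of $H$. The uniform definition translates $\phi$ into a closed HOL formula $\phi^\dagger$ such that $\hat H\models\phi$ exactly when $H\models\phi^\dagger$. Since $\phi$ holds in $M$, so does $\phi^\dagger$.

Let $N$ be an abstract model of $\mathsf{Cst}\cup\mathsf{Th}(M)$, let $A$ be one of its points, and put $H=N_A$. By Lemma 8, $H\models\phi^\dagger$, and thus $\hat H\models\phi$. It suffices to show that $N$ and $\hat H$ are isomorphic in the original language.

Whenever $N\models\mathcal K(f)$ with $f:T\to\tau$, relate the element $f\,\mathbf x$ of $N$ to the class of $f$ in $H_{T\to\tau}$. If $\tau=\mathsf{Bool}$, also relate the set $\{f\,\mathbf x=\mathsf{tt}\}$ to the admissible set given by that class. This relation is total by (K1) and (Char), and onto by (K2).

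By (K3), Lemma 8 and (1), related tuples satisfy the same formulas $\#_1\alpha$. By Lemma 9, every atomic $L_0$-formula, equalities included, is equivalent to some $\neg\#_1\alpha$ once its sets are written as $\{b=\mathsf{tt}\}$. Related tuples therefore satisfy the same atomic $L_0$-formulas, and the relation is an $L_0$-isomorphism. By (K4) and Lemma 8, it also preserves and reflects the original free predicates.

Hence $\phi$ holds in every abstract model of the hypotheses, and is derivable from them. ∎

By Theorem 12, both Theorem 15 and Theorem 17 hold for ULOHOL⁺ as well.

## 6 Conclusion

After one repair, the soundness theorem for LOHOL extends to a completeness theorem in the same language. For general models, completeness holds for all sequents. For the set-theoretic semantics, where unrestricted completeness is impossible, it holds outright for tame sequents and relative to closed HOL for all formulas.

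Two questions remain open. One is whether the results extend to the relational logic with several parameter contexts of [7]. The other is whether, without the predicate $\mathcal K$, there is a natural axiomatization of those general models in which choice also holds for formulas mentioning the predicates $\hat P$.
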